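\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hclass}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{How stable can a Hedonic Game be?\\ Fractional cores and PAC stability under bounded distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how small the probability that a random coalition core-blocks a partition can be made in a Hedonic Game (HG) with $n$ players.
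We first give a guarantee that needs no assumption on the preferences: under any bounded distribution, a partition with blocking probability $O(\log n/n)$ exists and can be found efficiently from samples. This rate is optimal.
Our main result concerns Additively Separable HGs. Every such game has a partition blocked by only a $2^{-\Omega(\sqrt n/\log^2 n)}$ fraction of all coalitions, while in some games every partition is blocked by a $2^{-O(\sqrt n)}$ fraction.
For Anonymous HGs we show that the known bound $2^{-\Omega(n^{1/3})}$ is tight.
Finally, we settle whether bounded distributions make Anonymous, Additively Separable and Fractional HGs efficiently PAC stabilizable. They do not, even if the distribution is uniform. For the first class this is unconditional. For the other two it holds under the randomized Exponential Time Hypothesis, under which we show that deciding whether the core is empty cannot be done in time $2^{o(n\log n)}$.
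\end{abstract}

\section{Introduction}
In a Hedonic Game (HG) \citep{DG80}, players split into coalitions and each of them cares only about the members of her own. A partition is \emph{core-stable} if no group of players would all gain by leaving to form a new, \emph{core-blocking}, coalition. Such partitions often do not exist, and looking for one presupposes knowledge of the preferences.

\citet{SZ17} proposed to ask only that a \emph{random} coalition be unlikely to block, and to find such a partition from samples. For most classes of HGs this notion of \emph{PAC stability} cannot be achieved when the distribution is chosen adversarially. \citet{FFKV23a} therefore turned to \emph{bounded} distributions, in which any two coalitions have comparable probability. They stabilized $\mathcal W$-games under this restriction and left the Additively Separable, Fractional and Anonymous classes open. They also observed that efficient stabilization would solve the core in time $2^{O(n)}$, and asked for the exact complexity of that problem. Later, \citet{FFKV23b} isolated the underlying existence question. They call a partition \emph{$\eps$-fractional core-stable} if less than an $\eps$ fraction of the coalitions block it, and they achieve $\eps=2^{-\Omega(n^{1/3})}$ for Simple Fractional and Anonymous HGs.

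These results rely on special features of each class. They do not say whether a vanishing blocking probability requires any structure at all, they do not cover Additively Separable HGs, and they come without matching lower bounds. This paper addresses all three points.

\subsection{Our Contribution}
For a class $\hclass$, let $\eps_\hclass(n)$ be the smallest number such that every $n$-player game in $\hclass$ has a partition with at most $\eps_\hclass(n)2^n$ blocking coalitions. Table~\ref{tab} summarizes our results.

\begin{table}[t]\centering
\begin{tabular}{@{}lll@{}}
\toprule
HGs class & $\eps_\hclass(n)$ & Efficiently stabilizable\\
\midrule
All HGs & $\Theta(\log n/n)$ & no\\
Additively Separable & between $2^{-O(\sqrt n)}$ and $2^{-\Omega(\sqrt n/\log^2 n)}$ & no$^\dagger$\\
Anonymous & $2^{-\Theta(n^{1/3})}$ $^*$ & no\\
Fractional & $O(\log n/n)$ & no$^\dagger$\\
\bottomrule
\end{tabular}
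\caption{Our results. The last column refers to the uniform distribution. $^*$The upper bound is due to \citet{FFKV23b}. $^\dagger$Under the randomized Exponential Time Hypothesis.}\label{tab}
\end{table}

We first show that \emph{every} HG is almost stable. A single algorithm, which only compares sampled coalitions, achieves blocking probability $O(\log n/n)$ under every bounded distribution. No better rate is possible, even with full information.

We then determine $\log(1/\eps_\hclass(n))$ for Additively Separable HGs up to a factor $O(\log^2 n)$: its order is $\sqrt n$. The upper bound on $\eps_\hclass(n)$ holds for arbitrary real, possibly asymmetric, values. The lower bound comes from a game in which every partition is blocked by a coalition containing all but $O(\sqrt n)$ players. In particular, a blocking probability of $2^{-\Omega(n)}$ cannot be guaranteed.

Finally, we answer the questions of \citet{FFKV23a}. Stabilizing Anonymous HGs under the uniform distribution takes $\Omega(2^n)$ samples already for $1/\eps=2^{O(n^{1/3})}$. For Additively Separable and Fractional HGs, enumerating all partitions is an optimal way to solve the core, up to the constant in the exponent, unless the Exponential Time Hypothesis (ETH) fails.

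The proofs of the technical lemmas and of the hardness reduction are in the Appendix.

\subsection{Related Work}
PAC stability was introduced for cooperative games by \citet{BPZ15} and for HGs by \citet{SZ17}; see also \citet{ISZ19} and \citet{JZ20}. The work closest to ours is \citet{FFKV23a,FFKV23b}. Under the uniform distribution, the non-existence results of the latter apply only to $\eps=O(2^{-n})$.

Deciding whether the core is non-empty is $\Sigma_2^p$-complete for Additively Separable \citep{W13,P17} and Fractional HGs \citep{ABBHOP19}. \citet{HKL24} give ETH-based bounds in terms of treewidth and pathwidth, whereas ours is in terms of the number of players.

Our upper bound for Additively Separable HGs is inspired by the dimension argument of \citet{G79} for supermajority voting. Our lower bounds use Condorcet cycles, the familiar cycles of pork-barrel voting, and a standard five-player game with an empty core \citep[see, e.g.,][]{ABBHOP19}. Other borrowed tools are credited where they are used.

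\section{Preliminaries}
Let $N=[n]$ be the set of \emph{players}. A \emph{coalition} is a non-empty subset of $N$. In a HG, each player $i$ has a real value $v_i(S)$ for each coalition $S\ni i$. Given a partition $\pi$, we write $\pi(i)$ for the coalition of $i$. A coalition $T$ \emph{blocks} $\pi$ if $v_i(T)>v_i(\pi(i))$ for all $i\in T$. The \emph{core} is the set of partitions that no coalition blocks. For $S\subseteq N$, we denote by $\pi_S$ the partition in which the members of $S$ are together and everybody else is alone.

\subsection{Defining Classes of Hedonic Games}
Given values $v_i(j)\in\RR$ with $v_i(i)=0$, a HG is \emph{Additively Separable} (an ASHG) if $v_i(S)=\sum_{j\in S}v_i(j)$, and \emph{Fractional} if $v_i(S)=\sum_{j\in S}v_i(j)/|S|$. It is \emph{Anonymous} if $v_i(S)$ depends only on $i$ and $|S|$.

\subsection{PAC Stabilizing Hedonic Games}
A partition is \emph{$\eps$-PAC stable} under a distribution $\D$ if $T\sim\D$ blocks it with probability less than $\eps$. A \emph{sample} is a coalition drawn from $\D$ together with its members' values for it. A class is \emph{efficiently PAC stabilizable} if some algorithm, for all $\eps,\delta>0$, with probability at least $1-\delta$ either returns an $\eps$-PAC stable partition or correctly reports that the core is empty, using time and independent samples polynomial in $n$, $1/\eps$ and $\log(1/\delta)$.

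A distribution is \emph{$\lambda$-bounded} if $\D(S)\le\lambda\D(T)$ for all coalitions $S,T$, and \emph{bounded} if this holds for a constant $\lambda$. A $\lambda$-bounded distribution satisfies
\begin{equation}\label{eq:bounded}
\lambda^{-1}2^{-n}\le \D(T)\le 2\lambda\,2^{-n}\qquad\text{for every coalition }T.
\end{equation}
Asymptotic statements are meant for all sufficiently large $n$.

\section{Stabilizing Arbitrary Hedonic Games}\label{sec:general}
Algorithm~\ref{alg} looks for a sampled coalition that logarithmically many of its members rank close to the top. A random coalition contains many of these players, and it can rarely offer all of them something better.

\begin{algorithm}[t]
\DontPrintSemicolon
\caption{Stabilizing arbitrary HGs}\label{alg}
\KwIn{$N$, an integer $k$, samples $T_1,\dots,T_m$ with their values}
\KwOut{A partition of $N$}
$t\gets\lceil 8km/n\rceil$\;
Each player marks her $t$ best samples among those containing her (all, if there are fewer)\;
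$S\gets$ a sample with the largest number of marks\;
\KwRet{$\pi_S$}
\end{algorithm}

\begin{theorem}\label{thm:general}
Let $k=\lceil 8\ln(2\lambda n)\rceil$ and $m=\lceil 8n(n+\ln(2/\delta))\rceil$. For every HG and every $\lambda$-bounded distribution, Algorithm~\ref{alg} returns a $(66k/n)$-PAC stable partition with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
We may assume $n\ge 66k$. By \eqref{eq:bounded} and Hoeffding's inequality, every set $I$ of at least $k$ players satisfies
\begin{equation}\label{eq:meet}
\Pr_{T\sim\D}\big[\,|T\cap I|<|I|/4\,\big]\le 2\lambda e^{-k/8}\le 1/n .
\end{equation}
Take $I=N$. With probability at least $1-e^{-m/8}\ge1-\delta/2$, at least half of the samples have size at least $n/4$. Each player marks at least a $t/m$ fraction of the samples containing her, so there are then at least $(t/m)(mn/8)\ge km$ marks. Hence $S$ is marked by some set $I\subseteq S$ of $k$ players.

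Let $\mathcal B_{S,I}$ be the family of coalitions that block $\pi_S$ and contain at least $k/4$ members of $I$. A sample $T\in\mathcal B_{S,I}$ is marked by every $i\in T\cap I$, since $i$ marked $S$ and strictly prefers $T$. The members of $I$ make at most $kt$ marks, so at most $4t$ samples lie in $\mathcal B_{S,I}$.

By the Chernoff bound, a fixed family of probability at least $8t/m$ receives at most $4t$ samples with probability at most $e^{-t}$. There are at most $3^n$ pairs $I\subseteq S$, and $3^ne^{-t}\le\delta/2$. So, with probability at least $1-\delta$ overall, $\D(\mathcal B_{S,I})<8t/m$. By \eqref{eq:meet}, the blocking probability is then less than $8t/m+1/n\le 66k/n$.
\end{proof}

The logarithm is not an artifact of the analysis.

\begin{theorem}\label{thm:generalLB}
There are HGs in which every partition is blocked by an $\Omega(\log n/n)$ fraction of all coalitions.
\end{theorem}
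\begin{proof}
Let $\ell$ be the least integer with $\ell2^\ell\ge n$, and let $q=\lfloor n/\ell\rfloor\le2^\ell$. Split $N$ into blocks $Z_j$, $j\in\mathbb Z_q$, of size $\ell$ or $\ell+1$. Let $\mathcal G_j$ consist of the coalitions of size greater than $n/2$ that miss $Z_j$ and meet every other block. A player in $Z_k$ gives value $(j-k)\bmod q\in\{1,\dots,q-1\}$ to her coalitions in $\mathcal G_j$, and value $0$ to those in none of these families.

A partition contains at most one coalition $S$ from these families. Say $S\in\mathcal G_j$, and take any $j$ if there is none. Every $T\in\mathcal G_{j+1}$ blocks. Indeed, its members outside $S$ currently have value $0$, and those in $S$ lie in blocks $Z_k$ with $k\ne j,j+1$, so they gain $1$.

Finally, condition a uniformly random set on missing $Z_{j+1}$. It has size greater than $n/2$ with probability $1/2-o(1)$, and it meets all other blocks with probability at least $(1-2^{-\ell})^q\ge1/4$. Both events are increasing, so they are positively correlated \citep{H60}. Hence $|\mathcal G_{j+1}|/2^n=\Omega(2^{-\ell})=\Omega(\log n/n)$.
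\end{proof}

\section{Additively Separable Hedonic Games}\label{sec:ashg}
We now show that additivity improves the rate from polynomial to stretched exponential, with exponent $1/2$.

\subsection{Partitions with Few Blocking Coalitions}\label{sec:upper}
\begin{theorem}\label{thm:upper}
There is a constant $c>0$ such that every ASHG has a partition $\pi_S$ with fewer than $2^n\exp(-c\sqrt n/\ln^2n)$ blocking coalitions.
\end{theorem}

We identify a set $S\subseteq N$ with the vector in $\{\pm1\}^n$ that is $+1$ exactly on $S$, and $v_i$ with the vector $(v_i(j))_{j\in N}$. Then
\begin{equation}\label{eq:block}
T\text{ blocks }\pi_S\ \text{ and }\ i\in S\cap T\quad\Longrightarrow\quad \ip{v_i}{S-T}<0 .
\end{equation}
Assuming that every $\pi_S$ has many blocking coalitions, we will find a player for whom an average of these inequalities fails. The difficulty is that she must belong to both sets of every pair in the average.

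For $x\in[-1,1]^n$, let $P_x$ be the distribution of the pair $(S,T)$ in which all $2n$ coordinates are independent, $S$ has mean $x$, and $T$ is uniform. For an event $E$ with $P_x(E)>0$, put
\[
d(x,E)=\EE_x[S-T\mid E].
\]
Player $i$ is \emph{present} in $(x,E)$ if $P_x(i\in S\cap T\mid E)\ge1/16$. In that case, let $\Delta_i(x,E)$ be the vector $\EE_x[S-T\mid E,\ i\in S\cap T]-d(x,E)$ with its $i$-th coordinate set to $0$.

The first lemma says that conditioning on the membership of a typical player changes little. It is a form of the level-1 and level-2 inequalities of Boolean analysis \citep{OD14}.

\begin{lemma}\label{lem:cond}
Let $P_x(E)\ge e^{-\Lambda}$ with $\Lambda\ge1$. Then, with absolute implied constants,
\begin{enumerate}[a),nosep]
\item $\|d(x,E)-x\|_2^2\le8\Lambda$;
\item all but $O(\Lambda)$ of the players $i$ with $|x_i|\le1/2$ are present;
\item $\sum_{i\text{ present}}\|\Delta_i(x,E)\|_2^2=O(\Lambda^2)$.
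\end{enumerate}
\end{lemma}

The second lemma is the key step. For each $x$, the blocking coalitions can counter our choice only on a few coordinates, but these may depend on $x$. After taking convex combinations, one small set of coordinates accounts for all $x$. For an integer $1\le b\le n/17$, let $\mathcal X_b$ be the set of vectors with $17b$ entries in $\{\pm1\}$ and the remaining ones in $\{\pm\frac12\}$. Put $\rho=1/(64(1+\ln n))$.

\begin{lemma}\label{lem:box}
For each $x\in\mathcal X_b$, let $d(x)\in[-2,2]^n$ satisfy $|d_j(x)-x_j|\le1/4$ for all but at most $b$ indices $j$, and $x_jd_j(x)\ge0$ whenever $|x_j|=1$. Then there is $F\subseteq N$ with $|F|<4b$ such that the convex hull of the vectors $d(x)$ contains every $z\in[-\rho,\rho]^n$ that vanishes on $F$.
\end{lemma}

The third lemma puts the players' values on a common scale. It combines a change of density, in the spirit of the Maurey--Nikishin factorization theorems, with the truncation used in a standard proof of Grothendieck's inequality.

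\begin{lemma}\label{lem:scale}
Any vectors $a_1,\dots,a_n\in\RR^n$ can be multiplied by positive scalars so that
\begin{enumerate}[a),nosep]
\item $\sum_i\|a_i\|_2^2\le n$, and $\sum_i\ip{a_i}{q}^2\le n\|q\|_\infty^2$ for all $q\in\RR^n$;
\item for some $\xi\in[-1,1]^n$, at least $n/8$ indices $i$ have $a_i=0$ or $\ip{a_i}{\xi}\ge1/40$.
\end{enumerate}
\end{lemma}

The three lemmas are proved in Appendix~\ref{apx:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $L=c\sqrt n/\ln^2n$, and suppose that every $\pi_S$ has at least $e^{-L}2^n$ blocking coalitions. Put
\[
b=\lceil128(L+1)\rceil,\qquad \Lambda=L+1+4b\ln(5n)=O(L\log n).
\]

\emph{Removing rare patterns.} A \emph{cylinder} is an event that prescribes $(S_j,T_j)$ for at most $4b$ players $j$. There are at most $(5n)^{4b}$ cylinders. Fix $x\in\mathcal X_b$ and start from the event that $T$ blocks $\pi_S$, which has probability at least $e^{-L}$. While some cylinder meets the current event in positive probability less than $e^{-\Lambda}$, remove that cylinder from the event. Each cylinder is removed at most once, so the total loss is at most $e^{-L-1}$. The resulting event $B_x$ therefore has probability at least $e^{-L-1}$, and it meets every cylinder in probability either $0$ or at least $e^{-\Lambda}$.

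\emph{Choosing a direction.} The vectors $d(x)=d(x,B_x)$ satisfy the hypotheses of Lemma~\ref{lem:box}. The first follows from Lemma~\ref{lem:cond}a). The second holds because $S_j=x_j$ almost surely when $|x_j|=1$. Let $F$ be the resulting set, and let $a_i$ be $v_i$ with the coordinates in $F$ set to $0$. Rescaling $v_i$ does not change the preferences, so we may assume that the $a_i$ satisfy the conclusions of Lemma~\ref{lem:scale}. We may also set $\xi$ to $0$ on $F$. Call the players counted in Lemma~\ref{lem:scale}b) \emph{favored}. By Lemma~\ref{lem:box}, $\rho\xi$ is a convex combination of the $d(x)$.

\emph{Sparsifying.} A \emph{state} is a pair $s=(x,E)$, where $x\in\mathcal X_b$ and $E$ is an event of positive probability obtained from $B_x$ by prescribing $S$ and $T$ on $F$. Every state has $P_x(E)\ge e^{-\Lambda}$. Each $d(x)$ is an average of vectors $d(s)$, and hence so is $\rho\xi$.

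Consider the polytope of probability vectors $\alpha$ on the states for which $\sum_s\alpha_sd(s)$ vanishes on $F$. Its vertices have at most $|F|+1\le4b$ non-zero entries. Write a point representing $\rho\xi$ as the mean of a random vertex, and let $\alpha$ be the average of $k=\lceil10^6/\rho^2\rceil$ independent copies of that vertex (Maurey's sampling argument; see \citealp{Pi81}). Put $z=\sum_s\alpha_sd(s)$. All vectors $d(s)$ lie in $[-2,2]^n$, so Lemma~\ref{lem:scale}a) gives
\[
\EE\sum_i\ip{a_i}{z-\rho\xi}^2\le4n/k .
\]
Fix an outcome in which the sum is at most $4n/k$. Then $z$ vanishes on $F$, and $\alpha$ is supported on at most $4bk$ states.

\emph{Finding a player.} We discard three groups of players.
\begin{itemize}[nosep]
\item Those with $|\ip{a_i}{z-\rho\xi}|>\rho/80$. There are at most $0.03n$ of them.
\item Those who are not present in some state in the support of $\alpha$. By Lemma~\ref{lem:cond}b), there are at most $4bk(17b+O(\Lambda))=O(L^2\log^3n)=o(n)$ of them.
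\item Among the rest, those with $|e_i|>\rho/80$, where $e_i=\sum_s\alpha_s\ip{a_i}{\Delta_i(s)}$. By Cauchy--Schwarz and Lemmas~\ref{lem:cond}c) and~\ref{lem:scale}a), $\sum_i|e_i|=O(\Lambda\sqrt n)$. So there are $O(\Lambda\sqrt n/\rho)=O(cn)$ of them.
\end{itemize}
If $c$ is small enough, some favored player $i$ remains. She has $\ip{a_i}{z}+e_i\ge0$: either $a_i=0$, or this quantity is at least $\rho/40-\rho/80-\rho/80$. On the other hand, $v_i(i)=0$, and both $z$ and the vectors $\Delta_i(s)$ vanish on $F$. Therefore
\[
\ip{a_i}{z}+e_i=\sum_{s=(x,E)}\alpha_s\,\EE_x\big[\ip{v_i}{S-T}\ \big|\ E,\ i\in S\cap T\big],
\]
which is negative by \eqref{eq:block}. This is a contradiction.
\end{proof}

Few samples suffice to identify such a partition. The argument is exact learning of the values, as in \citet{FFKV23b} for Simple Fractional HGs. We make no claim about the running time.

\begin{corollary}
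For ASHGs under a $\lambda$-bounded distribution, $O(\lambda(n+\log(1/\delta)))$ samples suffice to find, with probability at least $1-\delta$, a partition that is $2\lambda\exp(-c\sqrt n/\ln^2n)$-PAC stable.
\end{corollary}
\begin{proof}
Each sample containing $i$ gives a linear equation in the values $v_i(j)$, $j\ne i$. A proper subspace contains at most half of the $0/1$ vectors. So, by \eqref{eq:bounded}, each sample raises the rank of this system with probability at least $1/(4\lambda)$ until the rank is full. By the Chernoff and union bounds, the samples determine the game. Now apply Theorem~\ref{thm:upper} and \eqref{eq:bounded}.
\end{proof}

\subsection{Games with Many Blocking Coalitions}\label{sec:lower}
\begin{theorem}\label{thm:lower}
There are ASHGs in which every partition is blocked by $2^{n-O(\sqrt n)}$ coalitions, one of which has $n-O(\sqrt n)$ members.
\end{theorem}

A single large coalition is easy to destabilize by an almost unanimous voting cycle. The difficulty is that a partition may contain several coalitions, each tailored to a part of the population. We remove this freedom by amplifying a small game with an empty core. Throughout this subsection, unspecified values are $0$.

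\begin{definition}
A \emph{$\gamma$-seed} is an ASHG with integer values and a non-empty set $M$ of \emph{marked} players, such that every partition is blocked by a coalition containing at least $\gamma|M|$ marked players.
\end{definition}

The \emph{pentagon} has players $y_a$, $a\in\mathbb Z_5$, where $y_a$ values $y_{a+1}$ at $2$, $y_{a-1}$ at $1$, and the other two players at $-4$.

\begin{lemma}\label{lem:pentagon}
The pentagon, with all players marked, is a $2/5$-seed.
\end{lemma}

From a seed we obtain a large population $W$ such that some blocking coalition almost matches the largest number of its members found in one coalition of the partition.

\begin{lemma}\label{lem:clock}
Consider a $\gamma$-seed with player set $Y$ and $\gamma\ge2/5$, and let $K\ge15$ be a multiple of $|M|$. There is an ASHG with $|Y|+2K$ players, including a set $W$ of size $K$, in which every partition $\pi$ is blocked by a coalition $T$ with
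\[
|T\cap W|\ge\max\Big\{\gamma K,\ \max_{S\in\pi}|S\cap W|-2\Big\}.
\]
\end{lemma}

Now add new players who care mostly about the number of members of $W$ in their coalition. If $\gamma=2/5$, at most two coalitions of $\pi$ can compete with $T$ for these players. If $\gamma>1/2$, only one can. The next lemma takes us from the first case to the second.

\begin{lemma}\label{lem:two}
There is an ASHG with integer values, player set $Z$ and marked set $A\subseteq Z$ with the following property. For all disjoint $S_1,S_2\subseteq Z$ there is $T\subseteq Z$ with $|T\cap A|>|A|/2$ such that $v_z(T)>v_z(S_g)$ for $g=1,2$ and all $z\in T\cap S_g$.
\end{lemma}

These three lemmas are proved in Appendix~\ref{apx:lower}.

\begin{proposition}\label{prop:majority}
There is a $\gamma$-seed with $\gamma>1/2$.
\end{proposition}
\begin{proof}
In the game of Lemma~\ref{lem:two}, let $V=\max_z\sum_{z'}|v_z(z')|$. Apply Lemma~\ref{lem:clock} to the pentagon with $K>90V$. Add the players of $Z$, each of whom values every member of $W$ at $1/3$, and mark $A$.

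Given a partition, take two coalitions with the most members of $W$, and let $S_1,S_2$ be their intersections with $Z$ (with $S_2=\emptyset$ if there is only one coalition). Let $T_0$ be given by Lemma~\ref{lem:clock} for the partition induced on the players outside $Z$, and let $T$ be given by Lemma~\ref{lem:two}. We claim that $T_0\cup T$ blocks.

The members of $T_0$ gain because they are indifferent to $Z$. A member of $T\cap S_g$ gains at least $1$ from $Z$ and loses at most $2/3$ from $W$. Any other member of $T$ is currently with at most $K/3$ members of $W$, so her value rises from at most $K/9+V$ to at least $2K/15-V$. All values are rational, so they can be scaled to integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix the seed of Proposition~\ref{prop:majority}, and apply Lemma~\ref{lem:clock} to it with $K=\Theta(\sqrt n)$. Let $r=\lfloor(\gamma-\frac12)K/7\rfloor$. Add a set $Q=\{q_1,\dots,q_r\}$ of players, and then add \emph{voters} until there are $n$ players. Split the voters as evenly as possible into types $1,\dots,r$, and give $q_j$ type $j$. A player of type $j$ values each member of $W$ at $1$ and each $q_k$ with $k\ne j$ at $-3$. A voter of type $j$ also values $q_j$ at $3r$.

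Given a partition, let $S$ be a coalition with the most members of $W$, and let $T_0$ be given by Lemma~\ref{lem:clock}. The members of $T_0$ are indifferent to the new players. A new player outside $S$ currently has value at most $K/2+3r$. In any coalition containing $T_0$ she has value at least $\gamma K-3r$, which is larger. It remains to satisfy the new players in $S$, who lose at most $2$ from $W$.
\begin{itemize}[nosep]
\item If $S$ contains some $q_j$, take $T_0$, the set $(S\cap Q)\setminus\{q_j\}$, and any set of voters of types other than $j$. The new players taken from $S$ gain $3$ from $Q$.
\item If $S\cap Q=\emptyset$, take $T_0$, all of $Q$, and any set of voters. The voters taken from $S$ gain $3r-3(r-1)=3$ from $Q$.
\end{itemize}
All these coalitions block. In both cases we may choose any subset of a set of at least $n-O(K)-\lceil n/r\rceil=n-O(\sqrt n)$ voters.
\end{proof}

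\section{Stabilizability under Bounded Distributions}\label{sec:hard}
Efficient PAC stabilizability asks for an answer for every $\eps$, including values below $\eps_\hclass(n)$. We now show that the three classes left open by \citet{FFKV23a} fail this requirement under the uniform distribution.

\subsection{Anonymous Hedonic Games}
\citet{FFKV23b} prove that every Anonymous HG has a partition blocked by only a $2^{-\Omega(n^{1/3})}$ fraction of the coalitions. Their exponent is optimal.

\begin{theorem}\label{thm:anon}
There is $\eps=2^{-O(n^{1/3})}$ such that some Anonymous HG has no $\eps$-PAC stable partition under the uniform distribution. For this $\eps$ and $\delta=1/3$, PAC stabilizing Anonymous HGs under the uniform distribution requires $\Omega(2^n)$ samples.
\end{theorem}
\begin{proof}
Let $q=\lceil n^{2/3}\rceil$. Split $N$ into blocks $Z_1,\dots,Z_q$ of size $O(n^{1/3})$, and let $s_j=\lfloor n/2\rfloor+j$ for $j\in[q]$. Indices are read modulo $q$. A player in $Z_k$ gives value $1+((j-k)\bmod q)$ to size $s_j$, and value $0$ to all other sizes.

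A partition has at most one coalition whose size is among the $s_j$. Say its size is $s_{j-1}$, and take any $j$ if there is none. Then every coalition of size $s_j$ that misses $Z_j$ blocks. Put $\nu=n-|Z_j|$ and $t=s_j-\nu/2=O(n^{2/3})$. The number of these coalitions is
\[
\binom{\nu}{\nu/2+t}\ge\frac{2^{\nu-O(t^2/\nu)}}{\nu+1}=2^{n-O(n^{1/3})}.
\]
This proves the first claim.

On this game, an algorithm must report an empty core with probability at least $2/3$. Now change the game by making $n$ everybody's favorite size. Then $\{N\}$ is in the core, so the same report may have probability at most $1/3$. The two games produce identical samples unless $N$ is drawn. Hence at least $(2^n-1)/3$ samples are needed.
\end{proof}

\subsection{The Exact Complexity of the Core}
ETH states that, for some $\eta>0$, \textsc{3-Sat} on $\nu$ variables cannot be solved in time $O(2^{\eta\nu})$ \citep{IPZ01}. Randomized ETH states the same for bounded-error algorithms. \citet{CFGKMPS17} prove that, under ETH, no algorithm decides in time $2^{o(k\log k)}$ whether one $k$-vertex graph is isomorphic to a subgraph of another $k$-vertex graph. Their reductions are deterministic, so the randomized analogue holds as well. The following reduction, proved in Appendix~\ref{apx:hard}, uses only linearly many players.

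\begin{proposition}\label{prop:reduction}
Given graphs $G_1,G_2$ on $[k]$, one can construct in polynomial time an ASHG and a Fractional HG, each with $18k+6$ players, such that the core of each is non-empty if and only if $G_1$ is isomorphic to a subgraph of $G_2$.
\end{proposition}

\begin{theorem}\label{thm:eth}
Under ETH, non-emptiness of the core cannot be decided in time $2^{o(n\log n)}$ for Additively Separable or for Fractional HGs. Under randomized ETH, neither class is efficiently PAC stabilizable under the uniform distribution.
\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{prop:reduction}. For the second we use the observation of \citet{FFKV23a}. With $\eps=2^{-n}$, an $\eps$-PAC stable partition is in the core. Running an efficient stabilizing algorithm on simulated samples, with $\delta=1/3$, would thus decide non-emptiness in randomized time $2^{O(n)}$.
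\end{proof}

Checking every coalition against every partition takes $2^{O(n\log n)}$ comparisons, so the first bound is tight.

\section{Conclusions}
Under bounded distributions, every HG can be made almost stable, and the structure of the preferences determines the rate. We found this rate for arbitrary and Anonymous HGs, and we found its exponent for Additively Separable HGs. Three questions remain open. The first is whether the factor $\ln^2n$ in Theorem~\ref{thm:upper} can be removed. The second is whether, for $\eps$ above the bound of that theorem, an $\eps$-PAC stable partition can be computed in time polynomial in $n$ and $1/\eps$. The third is the optimal rate for Fractional HGs.

\appendix
\section{Omitted Proofs from Section~\ref{sec:upper}}\label{apx:upper}

\begin{proof}[Proof of Lemma~\ref{lem:cond}]
Let $\varphi_j=S_j-T_j-x_j$ and $\psi_j=\one[j\in S\cap T]-P_x(j\in S\cap T)$. The pairs $(\varphi_j,\psi_j)$ are independent. Each variable is centered and ranges over an interval of length at most $4$. By Hoeffding's lemma, for $\chi\in\{\varphi,\psi\}$, $u\in\RR^n$ and a standard Gaussian vector $g$,
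\begin{equation}\label{eq:subg}
\EE\, e^{\ip{u}{\chi}}\le e^{2\|u\|_2^2}=\EE\, e^{2\ip{u}{g}} .
\end{equation}
By Jensen's inequality, every random variable $R$ satisfies
\begin{equation}\label{eq:jensen}
\EE[R\mid E]\le\Lambda+\ln\EE\, e^R .
\end{equation}
Let $\mu=\EE[\chi\mid E]$ and take $R=\ip{\mu}{\chi}/4$. Then $\|\mu\|_2^2/4\le\Lambda+\|\mu\|_2^2/8$, so $\|\mu\|_2^2\le8\Lambda$. For $\chi=\varphi$ this is a). For $\chi=\psi$ it gives b), because $P_x(i\in S\cap T)\ge1/8$ when $|x_i|\le1/2$.

For c) we use decoupling, as in \citet{RV13}. Let $M$ be a matrix with zero diagonal and Frobenius norm $1$, and let $R=\frac1{32}\psi^\top M\varphi$. For $J\subseteq N$, let $M^J$ keep only the entries in $J\times(N\setminus J)$. Then $R$ is the average of $\frac18\psi^\top M^J\varphi$ over all $J$. For fixed $J$, the coordinates of $\psi$ and $\varphi$ that occur are independent. Applying \eqref{eq:subg} twice gives
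\[
\EE\exp\big(\tfrac18\psi^\top M^J\varphi\big)\le\EE\exp\big(\tfrac12g^\top M^Jg'\big)=\prod_l(1-\sigma_l^2/4)^{-1/2}\le2 .
\]
Here $g'$ is an independent copy of $g$, and the singular values $\sigma_l$ of $M^J$ satisfy $\sum_l\sigma_l^2\le1$. By convexity, $\EE\,e^R\le2$.

Since $M$ was arbitrary, \eqref{eq:jensen} shows that the off-diagonal part of $\EE[\psi\varphi^\top\mid E]$ has Frobenius norm at most $64\Lambda$. The matrix $\EE[\psi\mid E]\,\EE[\varphi\mid E]^\top$ has Frobenius norm at most $8\Lambda$. Hence $\sum_{i\ne j}\operatorname{Cov}(\psi_i,\varphi_j\mid E)^2\le(72\Lambda)^2$. For $j\ne i$, the $j$-th coordinate of $\Delta_i(x,E)$ equals $\operatorname{Cov}(\psi_i,\varphi_j\mid E)/P_x(i\in S\cap T\mid E)$, and c) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Let $\sigma(a)=\max_x\ip{a}{d(x)}$ be the support function of the convex hull. It is subadditive and positively homogeneous. We first show that $\sigma\ge0$ and that, for $\theta>0$,
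\begin{equation}\label{eq:spread}
|a_j|>\theta\text{ for at least }k\ge2b\text{ indices }j\quad\Longrightarrow\quad\sigma(a)>k\theta/16 .
\end{equation}
Let $U$ index the $17b$ largest entries of $a$ in absolute value, and let $\tau=\min_{j\in U}|a_j|$. Choose $x\in\mathcal X_b$ with the signs of $a$ and with $|x_j|=1$ on $U$. Call $j$ \emph{regular} if $|d_j(x)-x_j|\le1/4$, and let $\Sigma$ be the sum of $|a_j|$ over the regular indices. Then $\Sigma\ge16b\tau$. A regular index contributes at least $|a_j|/4$ to $\ip{a}{d(x)}$. An irregular one contributes at least $0$ if it is in $U$, and at least $-2\tau$ otherwise. So $\sigma(a)\ge\Sigma/4-2b\tau\ge\Sigma/8$. Both claims follow, since at least $k/2$ of the indices in \eqref{eq:spread} are regular.

We now build $F$ greedily, starting from the empty set. Suppose that at step $t$ there are a vector $a^t$ with $\sigma(a^t)\le1$ and a non-empty set $I_t\subseteq N\setminus F$ such that $|a^t_j|>64/|I_t|$ for all $j\in I_t$. Then we add $I_t$ to $F$. Otherwise we stop.

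Assume that at some point $f=|F|\ge4b$. With independent uniform bits $\beta_t\in\{0,1\}$, let
\[
a=\sum_t\beta_t\,\frac{|I_t|}{f}\,a^t .
\]
Every outcome has $\sigma(a)\le1$. For $j\in I_t$, flipping $\beta_t$ changes $a_j$ by more than $64/f$, so $|a_j|>32/f$ with probability at least $1/2$. Some outcome therefore has at least $f/2\ge2b$ such indices, and \eqref{eq:spread} gives $\sigma(a)>1$. This is a contradiction, so the process stops with $|F|<4b$.

At that point, whenever $\sigma(a)\le1$, the $k$-th largest $|a_j|$ outside $F$ is at most $64/k$ for every $k$. Thus $\sum_{j\notin F}|a_j|\le1/\rho$. By homogeneity, $\sigma(a)\ge\rho\sum_{j\notin F}|a_j|$ for all $a$. The right-hand side is the support function of the box in the statement, so the box lies in the convex hull.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Let $\mathcal P$ be the compact convex set of positive semidefinite matrices with diagonal entries at most $1$. Choose $X\in\mathcal P$ maximizing the product of $a_i^\top Xa_i$ over the non-zero $a_i$. The maximum is positive because the identity is in $\mathcal P$. Rescale the vectors so that each factor equals $1$. First-order optimality gives
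\begin{equation}\label{eq:opt}
\sum_ia_i^\top Ya_i\le n\qquad\text{for all }Y\in\mathcal P .
\end{equation}
Taking for $Y$ the identity, and then $qq^\top/\|q\|_\infty^2$, proves a).

Let $g$ be a centered Gaussian vector with covariance $X$. Let $\bar g$ be $g$ with each coordinate truncated to $[-20,20]$, and let $r=g-\bar g$. Since $|r_j|\le g_j^2/20$, we have $\EE\,r_j^2\le3/400$. Applying \eqref{eq:opt} to $\frac{400}{3}\EE\,rr^\top$ gives $\EE\sum_i\ip{a_i}{r}^2\le3n/400$. So in expectation at most $0.03n$ indices have $|\ip{a_i}{r}|>1/2$.

For $a_i\ne0$, the variable $\ip{a_i}{g}$ is standard Gaussian, so it is at least $1$ with probability greater than $0.158$. Hence in some outcome at least $0.128n$ indices have $a_i=0$ or $\ip{a_i}{\bar g}\ge1/2$. Take $\xi=\bar g/20$.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:lower}}\label{apx:lower}

\begin{proof}[Proof of Lemma~\ref{lem:pentagon}]
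Call a player \emph{unhappy} if her value is less than $1$. Any other player is in a pair of neighbors or in the middle of a consecutive triple. The two ends of such a triple are unhappy, and five players cannot all be paired. So some player is unhappy.

Suppose that no pair of neighbors blocks. If $y_{a+1}$ is unhappy, then $y_a$ has value at least $2$, which forces the coalition $\{y_{a-1},y_a,y_{a+1}\}$. Thus every unhappy player is the last member of a consecutive triple of the partition. But the first member of that triple is also unhappy, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
Let $V=\max_y\sum_{y'}|v_y(y')|$ in the seed. Add $W=\{w_1,\dots,w_K\}$ and a set $P=\{p_1,\dots,p_K\}$ of \emph{clock} players. Assign to each marked player $K/|M|$ members of $W$, her \emph{followers}. The new values are as follows.
\begin{itemize}[nosep]
\item A follower of $y$ values $y$ at $2V+1$, and values the rest of $Y$ as $y$ does.
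\item Each member of $Y\cup W$ gets a \emph{reward} of $2^{j-K-1}$ from $p_j$. In addition, $w_i$ gets a \emph{penalty} of $-(3V+3)$ from $p_j$ if $i\le j$.
\item Each clock player values each member of $W$ at $1$.
\end{itemize}
The rewards sum to less than $1$, and each exceeds the sum of all earlier ones. Fix $\pi$, and let $s=\max_{S\in\pi}|S\cap W|$.

\emph{Case $s\le\gamma K+2$.} Let $T_0$ block the partition induced on $Y$ in the seed, with at least $\gamma|M|$ marked members. Add all their followers. The members of $T_0$ gain at least $1$ from $Y$ and lose less than $1$ in rewards. The same holds for a follower of $y$ who is currently with $y$. Any other follower of $y$ moves from a value less than $V+1$ to a value at least $V+1$. So this coalition blocks, and it contains at least $\gamma K\ge s-2$ members of $W$.

\emph{Case $s>\gamma K+2$.} It suffices to find a blocking coalition with at least $s-2$ members of $W$. Consider any $S\in\pi$ that meets $W$. Its \emph{time} $j$ is the largest index of a clock player in $S$, or $0$ if there is none. If $j=K$, all members of $S\cap W$ have negative value, so $S\cap W$ blocks. Otherwise let
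\[
T=\big(S\setminus(P\cup\{w_{j+1}\})\big)\cup\{p_{j+1}\}.
\]
Every member of $T\cap S$ gains. Her reward increases, and she receives a penalty only if she is some $w_i$ with $i\le j$, who already had one. So $T$ blocks unless $p_{j+1}$ is currently in a coalition $S'$ with $|S'\cap W|\ge|S\cap W|-1$. Such an $S'$ has a later time than $S$.

Apply this argument to a coalition $S$ with $s$ members of $W$, and then, if necessary, to $S'$. If either attempt succeeds, we are done. If both fail, we have found three distinct coalitions with at least $s$, $s-1$ and $s-2$ members of $W$. This is impossible, since $3s-3>K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $m$ be a sufficiently large odd multiple of $7$, and let $h=(m+1)/2$. In this proof, implied constants do not depend on $m$.

\emph{The game.} The marked players are $m$ \emph{agents}, $A=[m]$, split into seven equal classes indexed by the points of the Fano plane. For a line $\ell$, let $B_\ell$ be the set of the $4m/7$ agents whose class is not on $\ell$. There are two further kinds of players.
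\begin{itemize}[nosep]
\item For each ordered pair of distinct agents there is a \emph{token} $\tau_{ij}$, \emph{owned} by $i$. Agent $i$ values it at $1$ and agent $j$ at $-1$. The token values every other player as its owner does.
\item For each line $\ell$ there is a \emph{prize}. The agents in $B_\ell$ value it at $7$ and the other agents at $-3m$.
\end{itemize}
We write $v_i(S)=\sum_{z\in S}v_i(z)$ also when $i\notin S$. Given $S_1,S_2$, choose for each agent $i$ an index $g(i)$ maximizing $v_i(S_g)$, and let $u_i$ be this maximum. It suffices to find a set $T$ consisting of a set $J$ of $h$ agents, some tokens owned by them, and possibly a prize outside $S_1\cup S_2$, such that $v_i(T)\ge u_i+1$ for all $i\in J$. The tokens then gain as well, because $v_{\tau_{ij}}(S)=v_i(S)-1$ whenever $\tau_{ij}\in S$.

\emph{What tokens can achieve.} Let $f(c)=c(m-c)$. Any set of tokens has total value at most $f(|C|)$ for a set $C$ of agents. Conversely, suppose that integer \emph{demands} $(a_i)_{i\in J}$ satisfy
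\begin{equation}\label{eq:flow}
\sum_{i\in C}a_i\le f(|C|)\qquad\text{for all }C\subseteq J .
\end{equation}
Then some set of tokens owned by $J$ is worth at least $a_i$ to every $i\in J$. This is the feasibility theorem for integral flows \citep{Ga57}, applied to the complete digraph on $A$ with unit capacities and unlimited supply outside $J$. A unit of flow from $j$ to $i$ is the token $\tau_{ij}$. Tokens not owned by $J$ can be discarded without harming $J$.

Call agent $i$ \emph{poisoned} if $S_{g(i)}$ contains a prize that she values at $-3m$. In that case $u_i<0$, and we put $x_i=0$. Otherwise, let $x_i$ be the positive part of her value for the tokens in $S_{g(i)}$. In both cases $u_i\le x_i+49$. For $C\subseteq A$, let $c_g$ count the agents $i\in C$ with $x_i>0$ and $g(i)=g$. Then
\begin{equation}\label{eq:twobound}
\sum_{i\in C}x_i\le f(c_1)+f(c_2)\le|C|\,(m-|C|/2).
\end{equation}
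Renumber the agents so that $x_1\ge\dots\ge x_m$.

\emph{First attempt: the poorer half.} Take $J=\{h,\dots,m\}$ with demands $x_i+50$. If \eqref{eq:flow} holds, we are done. Otherwise it fails for some set $\{h,\dots,p\}$. With $c=p-h+1$, the average $\mu$ of $x_h,\dots,x_p$ then exceeds $m-c-50$. It is at most the average of $x_1,\dots,x_p$, which is at most $m-p/2$ by \eqref{eq:twobound}. Comparing the two bounds gives $p>m-101$. Also $\mu\ge m/2-O(1)$, because $c\le h$.

Since $x_1,\dots,x_h\ge\mu$, we obtain
\begin{equation}\label{eq:tail}
\sum_{i>k}x_i\ge(m-k)m/2-O(m)\qquad\text{for }0\le k<h .
\end{equation}
On the other hand, \eqref{eq:twobound} with $C=A$ reads
\begin{equation}\label{eq:total}
\sum_ix_i\le m^2/2-(c_1-m/2)^2-(c_2-m/2)^2 .
\end{equation}
We draw two conclusions. First, \eqref{eq:tail} and \eqref{eq:total} give $kx_k\le km/2+O(m)$. With $k=\lceil m/20\rceil$, this shows that all but at most $m/20$ agents have $x_i\le m/2+O(1)$.

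Second, $k=0$ gives $c_1,c_2=m/2\pm O(\sqrt m)$. If both $S_1$ and $S_2$ contained a prize, the class common to the two lines would be poisoned, and $c_1+c_2\le6m/7$. If one $S_g$ contained two prizes, then $c_g\le2m/7$, since two lines cover five points. So $S_1\cup S_2$ contains at most one prize. Let $\ell_0$ be its line, or any line if there is none. Then $u_i\le x_i+7\cdot\one[i\in B_{\ell_0}]$ for all $i$.

\emph{Second attempt: an unused prize.} For a line $\ell$, we consider choosing $J\subseteq B_\ell$, and including the prize of $\ell$ unless $\ell=\ell_0$. It then suffices that the tokens meet the demands
\[
a^\ell_i=x_i+7\cdot\one[i\in B_{\ell_0}]+1-7\cdot\one[\ell\ne\ell_0]\ \ge-6 .
\]
If $\ell$ is a uniformly random line and $i$ is uniform in $B_\ell$, then $i$ is uniform in $A$. By \eqref{eq:total}, the expected demand is at most $m/2+4+1-6=m/2-1$. Fix a line whose average demand over $B_\ell$ is at most $m/2-1$, and let $J$ consist of the $h$ agents of $B_\ell$ with the lowest demands.

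Since $|B_\ell|-h>m/20$, all demands in $J$ are at most $m/2+D$ for a constant $D$. This gives \eqref{eq:flow} when $|C|\le m/2-D$. A larger set $C$ omits only $O(1)$ members of $J$, so its total demand is at most
\[
h(m/2-1)+O(1)=m^2/4-m/4+O(1).
\]
For such sets $f(|C|)=m^2/4-O(1)$. Hence \eqref{eq:flow} holds when $m$ is large.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:hard}}\label{apx:hard}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
\emph{Players.} The \emph{main} players occupy seven \emph{slots}, shown by superscripts. For each vertex $u$ of $G_1$ we have $u^1,u^2,u^3,u^4,u^7$. For each vertex $a$ of $G_2$ we have $a^5,a^6,\hat a^5,\hat a^6$. One more main player, $z$, is in slot $7$. Each main player other than $z$ has a private \emph{partner}. Finally there are players $y_0,\dots,y_4$, and $y_0$ is the partner of $z$. This makes $18k+6$ players.

\emph{Compatibility.} Main players in the same slot are incompatible. Main players in different slots are compatible, subject to the following restrictions.
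\begin{itemize}[nosep]
\item The pairs $u^1w^2$ and $u^3w^4$ require $u=w$. The pair $u^1w^3$ requires $u=w$ or $uw\in E(G_1)$.
\item Between slots $5$ and $6$, the only compatible pairs are $a^5a^6$, and $\hat a^5\hat b^6$ with $a\ne b$ and $ab\notin E(G_2)$.
\item Among the main players, $u^7$ is compatible exactly with $u^1,\dots,u^4$ and all $a^5,a^6$, while $z$ is compatible exactly with all players in slots $1$ to $4$ and all $\hat a^5,\hat a^6$.
\end{itemize}
The only other compatible pairs are each main player with her partner, and $y_jy_{j+1}$ for $j\in\mathbb Z_5$. A \emph{clique} is a set of pairwise compatible players. Cliques have at most seven members, and those with seven are exactly
\[
A(u,a)=\{u^1,u^2,u^3,u^4,a^5,a^6,u^7\}\quad\text{and}\quad T(u,w,a,b)=\{u^1,u^2,w^3,w^4,\hat a^5,\hat b^6,z\},
\]
where in the latter $u=w$ or $uw\in E(G_1)$, and $a,b$ are distinct and non-adjacent in $G_2$.

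\emph{Values.} Let $B=1000k$. Compatible main players value each other at $B$, with the following additions. A player in slot $1$ adds $2a$ for $a^5$ and $2a+1$ for $\hat a^5$. A player in slot $2$ adds $-2a$ for $a^5$ and $-2a+1$ for $\hat a^5$. Slots $3$ and $4$ treat slot $6$ in the same way.

A main player values her partner at $11B/2$ in the Additively Separable game and at $71B/42$ in the Fractional game. The additions change her total in a clique by at most $3k$. So in both games she strictly prefers every clique of size seven to the pair with her partner, and that pair to every other clique.

A private partner values her main player at $1$. Player $y_j$ values $y_{j+1}$ at $2$ and $y_{j-1}$ at $1$, and $y_0$ values $z$ at $3$. Incompatible players value each other at $-\Gamma$, where $\Gamma$ exceeds the sum of all positive values.

\emph{From a stable partition to an embedding.} Let $\pi$ be in the core. All its coalitions are cliques, since otherwise a singleton blocks. Suppose that $z$ is not with $y_0$. Then the five players $y_j$ are split into pairs and singletons, so some $y_{j+1}$ is alone and $\{y_j,y_{j+1}\}$ blocks. Hence $\{z,y_0\}\in\pi$, and all coalitions of size seven have the form $A(u,a)$.

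If some vertex $u$ of $G_1$ appears in none of them, then some vertex $a$ of $G_2$ also appears in none, and $A(u,a)$ blocks. So these coalitions are the sets $A(u,\phi(u))$ for a bijection $\phi$. If $uw\in E(G_1)$ and $\phi(u)\phi(w)\notin E(G_2)$, then $T(u,w,\phi(u),\phi(w))$ blocks: the totals of its first four members rise by $1$, and the other three are not currently in a coalition of size seven. Thus $\phi$ is an embedding.

\emph{From an embedding to a stable partition.} Given an embedding $\phi$, form the coalitions $A(u,\phi(u))$, and pair every other main player with her partner. Form $\{y_1,y_2\}$ and $\{y_3,y_4\}$, and leave the remaining partners alone.

All players have non-negative value, so a blocking coalition must be a clique of size at least two. No pair $\{y_j,y_{j+1}\}$ blocks, because $y_0$, $y_1$ and $y_3$ are in their favorite cliques. Any other such clique contains a main player, so it must have size seven. A coalition $A(u,a)$ does not improve $u^7$. If $T(u,w,a,b)$ improves $u^1$ and $u^2$, then $2a+1>2\phi(u)$ and $-2a+1>-2\phi(u)$, so $a=\phi(u)$. Likewise $b=\phi(w)$. Since $a\ne b$, we have $u\ne w$. Hence $uw\in E(G_1)$ and $\phi(u)\phi(w)\notin E(G_2)$, a contradiction.
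\end{proof}

\end{document}
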